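\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp lifespan for a semilinear Tricomi equation]
{Sharp lifespan and global existence for a semilinear Tricomi equation with scale-invariant mass}
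\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the shifted Tricomi equation with scale-invariant mass and a time-weighted power nonlinearity. In the oscillatory regime, Marcon, Nunes do Nascimento and Santos proved the bound $T_\eps\le\exp(C\eps^{-p(p-1)})$ at the Strauss-type exponent, for nonnegative data with small support, and left global existence above this exponent open. We remove the restriction on the support in every dimension. We then show that $\log T_\eps\asymp\eps^{-p(p-1)}$ for all nonzero smooth compactly supported data, of any sign, and that small solutions are global above the exponent. These last two results need no further assumption in dimensions two and three. In higher dimensions they hold under an explicit condition on the parameters. The existence proof works for either sign of the discriminant, and it identifies the critical exponent of the semilinear Euler--Poisson--Darboux equation in every dimension. Its main ingredient is an estimate for the linear propagator between annuli of hyperbolic space.
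\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lifespan $T_\eps$ of solutions of
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-(1+t)^{2\ell}\Delta u+\dfrac{1-\delta}{4(1+t)^2}\,u=(1+t)^{-\alpha}|u|^p,&(t,x)\in(0,T)\times\R^n,\\[0.6em]
u(0,x)=\eps f(x),\qquad u_t(0,x)=\eps g(x),&x\in\R^n,
\end{cases}
\end{equation}
where $\eps>0$, the real-valued data $f,g$ have compact support, and
\[
n\ge1,\qquad \ell>-1,\qquad \alpha,\delta\in\R,\qquad p>1 .
\]
The oscillatory regime is $\delta<0$, where the mass coefficient exceeds $1/4$. The Strauss-type exponent of the problem is determined by the vanishing of
\begin{equation}\label{eq:gamma}
\gamma_\alpha(n,\ell;p):=\bigl((1+\ell)n-1\bigr)p^2-\bigl((1+\ell)n+1-2\ell-2\alpha\bigr)p-2(1+\ell).
\end{equation}

The model case is the wave equation, with $\ell=\alpha=0$ and $\delta=1$. There the positive root of \eqref{eq:gamma} is the Strauss exponent $p_{\mathrm S}(n)$, which separates blow-up from small-data global existence; see \cite{GLS,John,Tataru,YZ} and their references. At $p=p_{\mathrm S}(n)$ one has $\log T_\eps\lesssim\eps^{-p(p-1)}$ for suitable data \cite{TW,ZH}. The opposite inequality was proved by Lindblad and Sogge \cite{LS} when $n\le8$ or the data are radial. For the massless Tricomi equation with increasing speed, the threshold was found by He, Witt and Yin in a series of papers beginning with \cite{HWY}.

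Problem \eqref{eq:main} also contains the Euler--Poisson--Darboux--Tricomi equation
\begin{equation}\label{eq:damped}
w_{tt}-(1+t)^{2\ell}\Delta w+\frac{\mu_1}{1+t}w_t+\frac{\mu_2^2}{(1+t)^2}w=|w|^p .
\end{equation}
Indeed, $u=(1+t)^{\mu_1/2}w$ satisfies the equation in \eqref{eq:main} with
\begin{equation}\label{eq:dictionary}
\delta=(\mu_1-1)^2-4\mu_2^2,\qquad \alpha=\tfrac12\mu_1(p-1).
\end{equation}
When $\delta\ge0$, blow-up is known up to the larger of a shifted Strauss exponent and a shifted Fujita exponent \cite{IS,LPT,Palmieri}. The existence theory is less complete, even for the Euler--Poisson--Darboux equation $\ell=\mu_2=0$. Its critical exponent is conjectured, following \cite{DLR}, to be $\max\{p_{\mathrm S}(n+\mu_1),1+2/n\}$. We refer to \cite{DAbbicco} for $n=1$, to \cite{HLY,LWY} and their sequels for $n=2$, and to \cite{HSZ} for $n\ge3$ and $\mu_1\in(0,1)\cup(1,2)$. For $n=3$, Li and Yin \cite{LY} have just completed the range $\mu_1\ge14/5$, building on the radial result \cite{LXY}. They list $\mu_1\in\{1\}\cup(2,14/5)$ as open.

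When $\delta<0$, global solutions of \eqref{eq:damped} were constructed by D'Abbicco and Palmieri \cite{DP} for $\ell=0$, and recently by Li and Guo \cite{LG} for variable speed. These results use estimates on the conjugate line and do not reach the Strauss-type exponent. The theorem in \cite{LG} also requires $\mu_1>0$ and $p\le1+2/(n-1)$. Blow-up below the exponent is due to Marcon, Nunes do Nascimento and Santos \cite{MNS1}. In \cite{MNS2}, which is the starting point of our work, the same authors treat the case $\gamma_\alpha(n,\ell;p)=0$ and obtain
\begin{equation}\label{eq:upper}
T_\eps\le\exp\bigl(C\eps^{-p(p-1)}\bigr).
\end{equation}
They assume $-1<\ell\le0$, $\alpha\ge0$, $f,g\ge0$, a further sign condition on a combination of $f$ and $g$, and that the data are supported in a ball of radius less than $(1+\ell)^{-1}$. They leave global existence above the exponent as an open problem.

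We improve this theorem in three directions. First, \eqref{eq:upper} holds in every dimension for all $\ell>-1$, all $\alpha\in\R$, and nonnegative data with arbitrary compact support. Second, it is sharp, and the two-sided estimate holds for smooth data of any sign. Third, small solutions are global above the exponent. In the oscillatory regime, the second and third statements are unconditional for $n=2,3$. For $n\ge4$ they require condition \eqref{eq:A} below. This condition covers $\ell\ge0$, $\alpha\ge0$, $p<\frac{n+3}{n-1}$, but only part of the range $\ell<0$; we do not settle the remaining cases. Our existence proof allows any real $\delta$. It therefore gives the conjectured threshold for the Euler--Poisson--Darboux equation in all dimensions. It also gives the lower bound of \cite{LS} for nonradial data when $n\ge9$, for which we know no earlier proof.

For existence we write the explicit fundamental solution (compare \cite{PalmieriRep,YG}) in the hyperbolic coordinates used by Tataru \cite{Tataru}. In place of a global Strichartz inequality with dual exponents, we prove an $L^{q/p}\to L^q$ bound, with $q>p+1$, between any two unit annuli of hyperbolic space. The interpolation behind it follows the Euclidean fixed-time theory \cite{Peral,Str70}. Taking $q>p+1$ makes the sum over the annuli converge, and what remains is a scalar Volterra inequality in the logarithm of the retarded time. For blow-up we superpose the separated solutions of \cite{YZ,MNS1} over a bounded range of frequencies, an idea used in \cite{WY}. The result is a smooth substitute for the self-similar function of \cite{MNS2}, and its positivity rests on the observation in \cite{MNS2} that conjugate parameters give positive coefficients. We insert it in the cutoff argument of Ikeda, Sobajima and Wakasa \cite{ISW}. The bounds from the existence theory then replace the sign assumption.

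Section~\ref{sec:results} states the results, and Section~\ref{sec:reduction} reduces the equation to constant speed. Sections~\ref{sec:adjoint} and~\ref{sec:inequality} prepare the upper bounds, and Sections~\ref{sec:linear} and~\ref{sec:nonlinear} prepare the existence results. The theorems are proved in Section~\ref{sec:proofs}.

\section{Notations and main results}\label{sec:results}

The following conventions are in force throughout.

\begin{enumerate}[label=$(\mathrm D\arabic*)$]
\item (Parameters) With $\sqrt\delta\in[0,\infty)\cup i(0,\infty)$, we put
\[
\rho:=\frac{n-1}2,\qquad \nu:=\frac{\sqrt\delta}{2(1+\ell)},\qquad
\kappa:=\frac{2\alpha+\ell(p+3)}{2(1+\ell)},
\]
\[
k:=\rho(p-1)+\kappa,\qquad b:=\frac n2-\re\nu .
\]

\item (Critical polynomial) We abbreviate \eqref{eq:gamma} to $\gamma_\alpha$. Expanding the definition of $k$ gives
\begin{equation}\label{eq:k}
k-1-\frac1p=\frac{\gamma_\alpha}{2(1+\ell)p}.
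\end{equation}

\item (Dimensional condition) The existence results assume
\begin{equation}\label{eq:A}\tag{A}
n\le3,\qquad\text{or}\qquad n\ge4,\quad p<\frac{n+3}{n-1},\quad k-1>\frac{(n-1)(n-3)(p-1)}{4(n-p)}.
\end{equation}
We set $q_0:=\infty$ if $n\le3$, and $q_0:=\frac{2(n+1)}{n-1}$ if $n\ge4$.

\item (Constants) We fix any $R>0$ such that $f$ and $g$ vanish for $|x|>R$, and we write $p'=p/(p-1)$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on the parameters and on $R,f,g$. They never depend on $\eps$, on $T$, or on the solution.
\end{enumerate}

\begin{definition}[Weak and regular solutions]\label{def:sol}
A \emph{weak solution} of \eqref{eq:main} on $[0,T)$ is a function $u\in L^p_{\rm loc}([0,T)\times\R^n)$ that vanishes for $|x|>R+\int_0^t(1+t')^\ell\dd t'$ and satisfies
\[
\iint u\Bigl(\psi_{tt}-(1+t)^{2\ell}\Delta\psi+\frac{(1-\delta)\psi}{4(1+t)^2}\Bigr)
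=\iint\frac{|u|^p\psi}{(1+t)^{\alpha}}+\eps\int_{\R^n}(g\psi-f\psi_t)\big|_{t=0}\dd x
\]
for all $\psi\in C_c^\infty([0,T)\times\R^n)$. It is \emph{regular} if it belongs to $L^{q_0}([0,T']\times\R^n)$ for every $T'<T$. We denote by $T_\eps$ and $T_\eps^{\rm w}$ the suprema of the existence times of regular and of weak solutions. Thus $T_\eps\le T_\eps^{\rm w}$.
\end{definition}

The weak solutions of \cite{MNS2} are weak solutions in this sense. Under \eqref{eq:A}, regular solutions with smooth data are unique and belong to $C([0,T);H^1)\cap C^1([0,T);L^2)$; see Lemma~\ref{lem:unique}.

\begin{theorem}[Sharp critical lifespan]\label{thm:sharp}
Assume $\gamma_\alpha=0$, $b>1/p$ and \eqref{eq:A}. Let $f,g\in C_c^\infty(\R^n)$ with $(f,g)\ne(0,0)$. Then there are $\eps_0,c,C>0$ such that
\[
\exp\bigl(c\,\eps^{-p(p-1)}\bigr)\le T_\eps\le\exp\bigl(C\eps^{-p(p-1)}\bigr)\qquad\text{for }0<\eps\le\eps_0 .
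\]
\end{theorem}

\begin{theorem}[Global existence]\label{thm:global}
Assume $\gamma_\alpha>0$, $k+b(p-1)>2$ and \eqref{eq:A}. Let $f,g\in C_c^\infty(\R^n)$. Then $T_\eps=\infty$ for all sufficiently small $\eps>0$.
\end{theorem}

\begin{theorem}[Blow-up without localization]\label{thm:weak}
Let $n\ge1$ and $\gamma_\alpha\le0$, and assume that $\delta<0$ or $b>1/p$. Let $f,g\in L^1(\R^n)$ be nonnegative and compactly supported, with $(f,g)\neq(0,0)$. Then $T^{\rm w}_\eps<\infty$ for every $\eps>0$, and $T_\eps^{\rm w}\le\exp(C\eps^{-p(p-1)})$ for $0<\eps\le1$.
\end{theorem}

Theorem~\ref{thm:weak} contains the main theorem of \cite{MNS2}. The cases $\gamma_\alpha<0$ and $\delta\ge0$ overlap with \cite{LPT,MNS1,Palmieri}, and are included because they need no extra argument.

\begin{remark}[On the hypotheses]\label{rem:hyp}
(i) If $\delta\le0$ and $n\ge2$, then $b\ge1>1/p$. By \eqref{eq:k}, the conditions on $b$ in Theorems~\ref{thm:sharp} and~\ref{thm:global} then hold automatically. The same is true if $\delta\le0$, $n=1$ and $p>2$.

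(ii) Let $n\ge4$ and $\bar q:=2(n-p)/(n-3)$. The inequality $p<\frac{n+3}{n-1}$ is equivalent to each of $p+1<q_0$ and $q_0<\bar q$. If it holds, and if $\kappa\ge0$ and $\gamma_\alpha\ge0$, then
\[
\frac{(n-1)(n-3)(p-1)}{4(n-p)}=\frac{\rho(p-1)}{\bar q}<\frac{k}{p+1}\le k-1,
\]
so \eqref{eq:A} is satisfied. When $\kappa\ge0$ and $\gamma_\alpha=0$, the bound on $p$ is automatic, because $\rho(p-1)\le k<2$.

(iii) Consider the unweighted oscillatory model of \cite{MNS2}, that is, $\alpha=0$, $\delta<0$, $n\ge2$ and $(1+\ell)n>1$. For $n=2,3$, the three theorems show that the positive root of $\gamma_0$ is the critical exponent for every such $\ell$. For $n\ge4$ the same holds whenever \eqref{eq:A} is satisfied at the root, because \eqref{eq:A} is an open condition. By (ii), this includes all $\ell\ge0$ and an interval of negative $\ell$.
\end{remark}

We end the section with the consequences for the damped equation.

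\begin{corollary}[The damped problem]\label{cor:damped}
Let $\mu_1\ge0$, $\mu_2\in\R$ and $n_1:=(1+\ell)n+\mu_1>1$, and let $\delta$ be given by \eqref{eq:dictionary}. Let $p_*$ be the positive root of $(n_1-1)p^2-(n_1+1-2\ell)p-2(1+\ell)$, and set
\[
p_{\rm F}:=1+\frac{2}{n_2},\qquad n_2:=(1+\ell)n+\frac{\mu_1-1-\re\sqrt\delta}{2}.
\]
Assume either $n\le3$, or $n\ge4$, $\ell\ge0$ and $p<\frac{n+3}{n-1}$. Consider \eqref{eq:damped} with data $\eps(f,g)$, where $f,g\in C_c^\infty(\R^n)$ and $\eps$ is small.
\begin{enumerate}[label=$(\roman*)$]
\item If $p>\max\{p_*,p_{\rm F}\}$, the regular solution is global.
\item If $p=p_*>p_{\rm F}$ and $(f,g)\ne(0,0)$, then $\log T_\eps\asymp\eps^{-p(p-1)}$.
\end{enumerate}
Moreover, $p_*>p_{\rm F}$ if $\delta\le0$ and $n\ge2$, and $\max\{p_*,p_{\rm F}\}<\frac{n+3}{n-1}$ if $n\ge4$ and $\ell\ge0$.
\end{corollary}

\begin{proof}
Since $\re\sqrt\delta\le|\mu_1-1|$, we have $n_2\ge\min\{(1+\ell)n,n_1-1\}>0$. Under \eqref{eq:dictionary}, $\gamma_\alpha$ becomes the polynomial that defines $p_*$, and
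\[
(1+\ell)\bigl(k+b(p-1)-2\bigr)=n_2(p-1)-2 .
\]
Thus $p>p_{\rm F}$ means $k+b(p-1)>2$. At $p=p_*$ this means $b>1/p$, by \eqref{eq:k}. If $\ell\ge0$, then $\kappa\ge0$ and $n_2\ge n-1$. All the assertions now follow from Theorems~\ref{thm:sharp} and~\ref{thm:global} and Remark~\ref{rem:hyp}.
\end{proof}

For $\ell=\mu_2=0$, the threshold in (i) is the conjectured value $\max\{p_{\rm S}(n+\mu_1),1+2/n\}$. For a comparison in the oscillatory regime, take the example $n=3$, $\ell=\mu_1=1$, $\mu_2=2$ of \cite{LG}. Global existence is obtained there for $1.548\ldots<p\le2$. Corollary~\ref{cor:damped} gives it for all $p>(3+\sqrt{33})/6=1.457\ldots$, and Theorem~\ref{thm:weak} gives blow-up for all other $p>1$.

\section{Reduction to constant speed and an adjoint identity}\label{sec:reduction}

Put $t_0:=(1+\ell)^{-1}$, $\hat t:=t_0(1+t)^{1+\ell}$ and $v(\hat t,x):=(1+t)^{\ell/2}u(t,x)$. By the chain rule, the left side of the equation in \eqref{eq:main} equals
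\[
(1+t)^{3\ell/2}\bigl(v_{\hat t\hat t}-\Delta v+(\tfrac14-\nu^2)\hat t^{-2}v\bigr).
\]
From now on we write $t$ for $\hat t$. The problem becomes
\begin{equation}\label{eq:reduced}
\begin{cases}
Pv:=v_{tt}-\Delta v+\bigl(\tfrac14-\nu^2\bigr)t^{-2}v=F(v):=(t/t_0)^{-\kappa}|v|^p,\qquad t>t_0,\\[0.3em]
(v,v_t)|_{t=t_0}=\eps(v_0,v_1):=\eps\bigl(f,\,g+\tfrac\ell2f\bigr).
\end{cases}
\end{equation}
Test functions transform in the same way as $u$, so weak and regular solutions of the two problems correspond. The change of time affects only the constants in the theorems, and it suffices to prove them for \eqref{eq:reduced}.

Solutions are supported in
\[
\Omega:=\{t\ge t_0,\ |x|\le t-t_0+R\},\qquad\text{and we set}\quad \Omega_T:=\Omega\cap\{t<T\}.
\]
Let $\tilde t:=t-t_0+R+1$ and $U:=\tilde t-|x|$. On $\Omega$ we have $1\le U\le\tilde t\asymp t$.

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,\frac34]$, $\zeta=0$ on $[1,\infty)$, and $|\zeta'|+|\zeta''|\lesssim\zeta^{1/p}$. A high power of a standard cutoff has these properties. Write $\zeta_S(t):=\zeta(t/S)$, and define the initial Wronskian
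\[
\cW(\psi):=\int_{\R^n}\bigl(v_1\psi-v_0\psi_t\bigr)\big|_{t=t_0}\dd x .
\]

\begin{lemma}[Adjoint identity]\label{lem:identity}
Let $v$ be a weak solution on $[t_0,T)$, let $\psi\in C^\infty([t_0,\infty)\times\R^n)$ satisfy $P\psi=0$, and let $2t_0\le S<T$. Then
\[
\Bigl|\eps\cW(\psi)+\iint F(v)\psi\zeta_S\Bigr|
=\Bigl|\iint v\,(\zeta_S''\psi+2\zeta_S'\psi_t)\Bigr|
\lesssim\frac1S\iint_{t\ge S/2}|v|\,\zeta_S^{1/p}\Bigl(\frac{|\psi|}t+|\psi_t|\Bigr).
\]
\end{lemma}

\begin{proof}
Test the equation with $\psi\zeta_S$, multiplied by a spatial cutoff equal to one near $\overline{\Omega_S}$. The inequality follows from the bounds on $\zeta'$ and $\zeta''$.
\end{proof}

\begin{lemma}[Uniqueness and regularity]\label{lem:unique}
Assume \eqref{eq:A} and $f,g\in C_c^\infty$. There is at most one regular solution on $[t_0,T)$, and it belongs to $C([t_0,T);H^1)\cap C^1([t_0,T);L^2)$.
\end{lemma}

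\begin{proof}
We work on a compact time interval. The difference $z=v-\bar v$ of two regular solutions satisfies $z_{tt}-\Delta z=\Pi z$, where $\Pi$ has bounded support and $|\Pi|\lesssim1+|v|^{p-1}+|\bar v|^{p-1}$. If $n\le3$, then $\Pi$ is bounded, and both claims follow from the energy inequality and Gronwall's lemma.

If $n\ge4$, then $\Pi\in L^{(n+1)/2}$, because $(p-1)(n+1)/2<q_0$. On $I=[t_1,t_2]$, the Strichartz inequality \cite{Str77} and H\"older's inequality give
\[
\|z\|_{L^{q_0}(I\times\R^n)}+\|(z,z_t)\|_{C(I;\mathcal H)}
\lesssim\|(z,z_t)(t_1)\|_{\mathcal H}+\|\Pi\|_{L^{(n+1)/2}(I\times\R^n)}\|z\|_{L^{q_0}(I\times\R^n)},
\]
where $\mathcal H=\dot H^{1/2}\times\dot H^{-1/2}$. On short intervals the last term is absorbed, which proves uniqueness. Taking $\bar v=0$ shows that $(v,v_t)$ is continuous in $\mathcal H$. Taking $\bar v=v(\cdot,\cdot+x_0)$ with $|x_0|\le1$ gives $\|(z,z_t)\|_{\mathcal H}=O(|x_0|)$, since the short intervals can be chosen independently of $x_0$. Hence $(v,v_t)$ is bounded in $\dot H^{3/2}\times\dot H^{1/2}$. Interpolation and the compact support give the stated regularity.
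\end{proof}

\section{Positive adjoint functions}\label{sec:adjoint}

In this section we construct the two test functions for the upper bounds. Let
\[
B(\eta):=\sqrt{\frac{2\eta}\pi}\,K_\nu(\eta),\qquad
\varphi(x):=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\dd\omega=\sum_{j\ge0}\frac{(|x|/2)^{2j}}{j!\,(n/2)_j},
\]
where $K_\nu$ is the modified Bessel function and $\dd\omega$ has total mass one. We use the following facts from \cite[Chapter~10, especially 10.40.2, 10.40.4 and 10.43.19]{NIST}. The function $B$ is real on $(0,\infty)$ and solves $B''=\bigl(1-(\frac14-\nu^2)\eta^{-2}\bigr)B$. It satisfies
\begin{gather}
e^\eta B(\eta)\to1,\quad e^\eta B'(\eta)\to-1\qquad(|\eta|\to\infty,\ 0\le\arg\eta\le\pi),\label{eq:Binf}\\
|B(\eta)|+\eta|B'(\eta)|\lesssim\eta^{\frac12-\re\nu}(1+|\log\eta|)\qquad(0<\eta\le1).\label{eq:B0}
\end{gather}
For $\re\beta>\re\nu-\frac12$,
\begin{equation}\label{eq:mellin}
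\int_0^\infty\eta^{\beta-1}B(\eta)\dd\eta=\mathfrak m(\beta):=\frac{2^{\beta-1}}{\sqrt\pi}\,
\Gamma\Bigl(\frac{\beta+\frac12+\nu}2\Bigr)\Gamma\Bigl(\frac{\beta+\frac12-\nu}2\Bigr).
\end{equation}
The differential equation for $B$ shows that $P\bigl(B(\lambda t)e^{\lambda x\cdot\omega}\bigr)=0$ for $\lambda>0$ and $|\omega|=1$.

For each fixed $\Lambda>0$ we also have
\begin{equation}\label{eq:phi}
e^{-\lambda t}\varphi(\lambda x)\lesssim(\lambda t)^{-\rho}e^{-c\lambda U}\qquad\text{on }\Omega,\quad0<\lambda\le\Lambda .
\end{equation}
For $|x|\ge t/2$ this follows from the standard bound $\varphi(x)\lesssim(1+|x|)^{-\rho}e^{|x|}$. For $|x|<t/2$ the left side is at most $e^{-\lambda t/2}$, and $U\lesssim t$.

The first test function detects any nonzero data.

\begin{lemma}[Separated adjoint functions]\label{lem:separated}
For $\lambda>0$ and a real $\mathfrak a\in C(\mathbb S^{n-1})$, the function
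\begin{equation}\label{eq:psi}
\psi(t,x):=B(\lambda t)\int_{\mathbb S^{n-1}}e^{\lambda x\cdot\omega}\mathfrak a(\omega)\dd\omega
\end{equation}
solves $P\psi=0$ and satisfies $|\psi|+|\psi_t|\lesssim t^{-\rho}e^{-cU}$ on $\Omega$, with constants depending on $\lambda$ and $\mathfrak a$. If $(f,g)\ne(0,0)$, we can choose $\psi$ with $\cW(\psi)>0$. If in addition $f,g\ge0$, we can choose it so that also $\psi>0$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:Binf} and \eqref{eq:phi}. Since $\mathfrak a$ may be replaced by $-\mathfrak a$, it suffices to find $\psi$ with $\cW(\psi)\ne0$. Suppose there is none. Then the entire functions $\tilde v_i(\xi):=\int e^{x\cdot\xi}v_i(x)\dd x$ satisfy
\[
B(\lambda t_0)\,\tilde v_1(\lambda\omega)=\lambda B'(\lambda t_0)\,\tilde v_0(\lambda\omega)\qquad(\lambda>0,\ |\omega|=1).
\]
Continue this identity analytically from $\lambda$ to $e^{i\pi}\lambda$ through the upper half-plane, and replace $\omega$ by $-\omega$. This gives
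\[
B(e^{i\pi}\lambda t_0)\,\tilde v_1(\lambda\omega)=-\lambda B'(e^{i\pi}\lambda t_0)\,\tilde v_0(\lambda\omega).
\]
By \eqref{eq:Binf}, $B'/B\to-1$ along both rays, so the two linear relations are independent for large $\lambda$. Hence $\tilde v_0$ and $\tilde v_1$ vanish on an open subset of $\R^n$. This forces $f=g=0$, a contradiction.

If $f,g\ge0$, take $\mathfrak a=1$. By \eqref{eq:Binf}, for large $\lambda$ we have $B(\lambda t)>0$ for all $t\ge t_0$, and $\frac\ell2B(\lambda t_0)-\lambda B'(\lambda t_0)>0$. Then $\psi>0$ and $\cW(\psi)>0$.
\end{proof}

The self-similar function of \cite{MNS2} is singular on the cone $|x|=t$, which is the reason for the support restriction in that paper. The next function is smooth and positive for all $x$.

\begin{lemma}[Critical adjoint function]\label{lem:Phi}
Assume $\delta<0$ or $b>1/p$. There is $\Phi\in C^\infty([t_0,\infty)\times\R^n)$ with $P\Phi=0$ such that, on $\Omega$,
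\begin{equation}\label{eq:Phi}
\Phi\gtrsim t^{\frac1p-\rho},\qquad \frac{\Phi}{t}+|\Phi_t|\lesssim t^{-\rho}U^{-1/p'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta:=\rho-1/p$, so that $\beta+\frac12-\re\nu=b-\frac1p$. For integers $j\ge0$ set
\[
M_j(L):=\mathfrak m(\beta+2j)-\int_L^\infty\eta^{\beta+2j-1}B(\eta)\dd\eta .
\]
Each $\mathfrak m(\beta+2j)$ is finite and positive, because the two arguments of $\Gamma$ are either nonreal conjugates or both positive. Under our assumption $b-1/p>-1/2$. So \eqref{eq:mellin} gives $M_j(L)=\int_0^L\eta^{\beta+2j-1}B\dd\eta$ for $j\ge1$, and also for $j=0$ if $b>1/p$.

Choose $\eta_0\ge1$ with $B>0$ on $[\eta_0,\infty)$. Every $M_j$ increases on this interval. For $j\ge1$ we have $M_j(\eta_0+2)\ge c(\eta_0+1)^{2j}-C\eta_0^{2j}$, which is positive for all but finitely many $j$. For the remaining $j$, the limit $M_j(\infty)=\mathfrak m(\beta+2j)$ is positive. Hence there is $L_0\ge\eta_0+2$ such that
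\[
M_j(L)\ge M_j(L_0)>0\qquad\text{for all }j\ge0,\ L\ge L_0 .
\]
With $\Lambda:=L_0/t_0$, define
\begin{equation}\label{eq:Phidef}
\begin{aligned}
\Phi(t,x)&:=t^{-\beta}M_0(\Lambda t)+\int_0^\Lambda\lambda^{\beta-1}B(\lambda t)\bigl(\varphi(\lambda x)-1\bigr)\dd\lambda\\
&\phantom{:}=t^{-\beta}\sum_{j\ge0}\frac{M_j(\Lambda t)}{j!\,(n/2)_j}\Bigl(\frac{|x|}{2t}\Bigr)^{2j}.
\end{aligned}
\end{equation}
The series shows that $\Phi\ge M_0(L_0)t^{-\beta}$. By \eqref{eq:B0} and the equation for $B$, we may differentiate under the integral, so $\Phi$ is smooth.

If $b>1/p$, then $\Phi=\int_0^\Lambda\lambda^{\beta-1}B(\lambda t)\varphi(\lambda x)\dd\lambda$, and so $P\Phi=0$. If $\delta<0$, keep $\Lambda$ fixed and let $\beta$ be a complex parameter in the first line of \eqref{eq:Phidef}. Then $P\Phi(t,x)$ is meromorphic for $\re\beta>-5/2$, has no real poles, and vanishes for $\re\beta>-1/2$. Thus $P\Phi=0$ in this case too.

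For the upper bound, note that $M_0(L)$ and $LM_0'(L)$ are bounded for $L\ge L_0$. Split the integral in \eqref{eq:Phidef} at $\lambda=1/t$. For $\lambda\le1/t$ use \eqref{eq:B0} and $0\le\varphi(\lambda x)-1\lesssim(\lambda t)^2$. For $\lambda\ge1/t$ use \eqref{eq:Binf} and \eqref{eq:phi}. On $\Omega$ this yields
\[
\Phi+t|\Phi_t|\lesssim t^{-\beta}+t^{1-\rho}\int_0^\infty\lambda^{-1/p}e^{-c\lambda U}\dd\lambda\lesssim t^{1-\rho}U^{-1/p'},
\]
since $t^{-\beta}=t^{1-\rho}t^{-1/p'}$ and $U\lesssim t$.
\end{proof}

\section{Critical differential inequality}\label{sec:inequality}

Throughout this section, $\gamma_\alpha\le0$, either $\delta<0$ or $b>1/p$, and $v$ is a weak solution on $[t_0,T)$. No sign is imposed on the data. Let $\tau_0:=\max\{1,\log(2t_0)\}$. Following \cite{ISW}, define
\[
Q(S):=S^{\rho p-n}\iint_{t\ge S/2}|v|^p\zeta_S,\qquad J(\tau):=\int_{\tau_0}^\tau Q(e^{\tau'})\dd\tau'
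\]
for $e^{\tau_0}\le S<T$ and $\tau_0\le\tau<\log T$. The function $Q$ is continuous, so $J$ is nondecreasing and of class $C^1$. We shall use the relation
\begin{equation}\label{eq:weights}
t^{\rho p-n}|v|^p\asymp t^{k-1-\rho}F(v).
\end{equation}

\begin{lemma}[Basic inequalities]\label{lem:basic}
For each $\psi$ of the form \eqref{eq:psi},
\begin{equation}\label{eq:Qlower}
\Bigl|\eps\cW(\psi)+\iint F(v)\psi\zeta_S\Bigr|\lesssim Q(S)^{1/p}.
\end{equation}
Moreover, there is $C_1>0$ such that
\begin{equation}\label{eq:ODI}
J(\tau)\le C_1\eps+C_1\tau^{1/p'}J'(\tau)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Over $\Omega\cap\{S/2\le t\le S\}$, the integral of $e^{-cp'U}$ is $O(S^n)$ and the integral of $U^{-1}$ is $O(S^n\log S)$. By Lemmas~\ref{lem:identity} and~\ref{lem:separated} and H\"older's inequality, the left side of \eqref{eq:Qlower} is at most a constant times
\[
S^{-1-\rho}\bigl(S^{n-\rho p}Q(S)\bigr)^{1/p}S^{n/p'}=Q(S)^{1/p}.
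\]
The same computation with \eqref{eq:Phi} gives
\[
\iint F(v)\Phi\zeta_S\lesssim\eps+(\log S)^{1/p'}Q(S)^{1/p}.
\]
A time $t$ contributes to $Q(S')$ only if $t\le S'\le2t$, and $\zeta_{S'}\le\zeta_S$ for $S'\le S$. By Fubini's theorem, \eqref{eq:weights}, the inequality $k-1\le1/p$ and \eqref{eq:Phi},
\[
J(\log S)\lesssim\iint t^{\rho p-n}|v|^p\zeta_S\lesssim\iint F(v)\Phi\zeta_S .
\]
This proves \eqref{eq:ODI}.
\end{proof}

\begin{proposition}[Integration of the inequality]\label{prop:ODE}
Let $\tau_0\le\tau<\frac12\log T$. Then
\begin{equation}\label{eq:Jupper}
J(\tau)\lesssim\eps+\tau^{1-\frac1{p-1}} .
\end{equation}
If in addition $Q(S)\gtrsim\eps^p$ for $e^{\tau_0}\le S\le e^\tau$, then $\tau\lesssim1+\eps^{-p(p-1)}$.
\end{proposition}

\begin{proof}
To prove \eqref{eq:Jupper} we may assume $J(\tau)>2C_1\eps$. Since $J$ is nondecreasing, \eqref{eq:ODI} then gives $J'J^{-p}\gtrsim\tau^{1-p}$ on $[\tau,2\tau]$. Integration yields $J(\tau)^{1-p}\gtrsim\tau^{2-p}$, and \eqref{eq:Jupper} follows.

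For the second claim we may assume $\tau\ge2\tau_0$, so that $J(\tau)\gtrsim\eps^p\tau$. By \eqref{eq:Jupper}, either $\tau\lesssim\eps^{1-p}$ or $\tau\lesssim\eps^{-p(p-1)}$.
\end{proof}

\section{The linear propagator in hyperbolic coordinates}\label{sec:linear}

We turn to existence. In this section and the next we assume \eqref{eq:A} and $\gamma_\alpha\ge0$, so that $k>1$, and we fix a number $b'<b$. If $n\le3$, let $q:=\infty$. If $n\ge4$, let $q\in(q_0,\bar q)$ be close to $\bar q=2(n-p)/(n-3)$. By \eqref{eq:A} and Remark~\ref{rem:hyp}(ii), we can arrange that $\theta:=(p-1)/q$ satisfies
\begin{equation}\label{eq:q}
q>p+1,\qquad n\theta<2,\qquad \rho\theta<k-1 .
\end{equation}

We first recall the fundamental solution. Let $\chi_+^\mu(y)=y_+^\mu/\Gamma(\mu+1)$, continued analytically in $\mu$ as a distribution. Thus $\chi_+^0$ is the Heaviside function and $\chi_+^{-1}$ is the Dirac mass. On distributions supported in $[0,\infty)$, the operators $I^\mu h:=\chi_+^{\mu-1}*h$ form a group, and $I^\mu\chi_+^{\mu'}=\chi_+^{\mu+\mu'}$. Polar coordinates give
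\begin{equation}\label{eq:abel}
\int_{\R^{n-1}}h(y-|x'|^2)\dd x'=\pi^\rho I^\rho h(y).
\end{equation}
For $t\ge t'>0$, let $E(t,t';\cdot)$ be the solution of $PE=0$ such that, at $t=t'$, $E$ vanishes and $E_t$ is the Dirac mass at $x=0$. Formulas of the following kind are known \cite{PalmieriRep,YG}; we derive the version that we need.

\begin{lemma}[Fundamental solution]\label{lem:E}
For $t>t'$,
\begin{equation}\label{eq:E}
E(t,t';x)=\tfrac12(4\pi tt')^{-\rho}\,\cR(z),\qquad z:=\frac{(t-t')^2-|x|^2}{4tt'} .
\end{equation}
Here the distribution $\cR$ is supported in $[0,\infty)$, is smooth on $(0,\infty)$, and is $O(z^{-b'})$ as $z\to\infty$. Moreover,
\begin{equation}\label{eq:hadamard}
\cR=\sum_{j\in\mathbb Z,\ 0\le j<\rho}c_j\chi_+^{j-\rho}+\cR_*,
\end{equation}
with constants $c_j$ and a locally bounded function $\cR_*$ supported in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $n=1$. Then $z_t^2-z_x^2=z(1+z)/t^2$ and $z_{tt}-z_{xx}=(1+2z)/t^2$. The function $\cR_1(z):={}_2F_1(\frac12+\nu,\frac12-\nu;1;-z)$ satisfies
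\[
z(1+z)\cR_1''+(1+2z)\cR_1'+(\tfrac14-\nu^2)\cR_1=0,\qquad\cR_1(0)=1 .
\]
Hence it is the Riemann function of $P$, and $E=\frac12(\chi_+^0\cR_1)(z)$.

For general $n$ put $\cR:=I^{-\rho}(\chi_+^0\cR_1)$. Let $\mathbf F(a_1,a_2;a_3;\cdot)={}_2F_1(a_1,a_2;a_3;\cdot)/\Gamma(a_3)$. For $z>0$,
\[
I^\mu(\chi_+^0\cR_1)(z)=z^\mu\,\mathbf F(\tfrac12+\nu,\tfrac12-\nu;1+\mu;-z).
\]
This is \cite[15.6.8]{NIST} when $\re\mu>0$, and both sides are entire in $\mu$. The hypergeometric equation has the exponents $\frac12\pm\nu$ at infinity. Taking $\mu=-\rho$, we find that $\cR$ is smooth on $(0,\infty)$ and is $O(z^{-b}\log z)$ at infinity. On $z<1$ we can write $\chi_+^0\cR_1=\sum_{j\ge0}c_j\chi_+^j$. Applying $I^{-\rho}$ term by term gives \eqref{eq:hadamard}.

The right side of \eqref{eq:E} is a radial distribution with compact support. By \eqref{eq:abel}, its integral over $x_2,\dots,x_n$ is the one-dimensional fundamental solution. The spatial Fourier transform of $E$ is the same function of $|\xi|$ in every dimension, since it solves an ordinary differential equation that involves only $|\xi|$. So the two sides of \eqref{eq:E} have the same Fourier transform.
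\end{proof}

On $\{\tilde t>|x|\}\supset\Omega$ we use the coordinates
\[
(\tilde t,x)=e^sX,\qquad X=(\cosh r,\omega\sinh r)\in\HH^n .
\]
Here $\HH^n$ is hyperbolic space, $r=r(X)$ is the distance to its origin, and $\dd t\dd x=e^{(n+1)s}\dd s\dd X$. Since $U=e^{s-r}$, we have $r\le s$ on $\Omega$. For two points $(s,X)$ and $(s',X')$, let $\sigma:=s-s'$ and let $d$ be the distance from $X$ to $X'$. Then
\begin{equation}\label{eq:interval}
(t-t')^2-|x-x'|^2=2e^{s+s'}(\cosh\sigma-\cosh d),
\end{equation}
and the second point lies in the causal past of the first exactly when $d\le\sigma$.

For integers $m\ge0$ and $1\le q_1\le\infty$, let
\[
\cA_m:=\{m\le r<m+1\},\qquad [G]_{q_1,m}:=e^{\rho m(1-2/q_1)}\|G\|_{L^{q_1}(\cA_m)} .
\]
Since $|\cA_m|\asymp e^{2\rho m}$, H\"older's inequality gives
\begin{equation}\label{eq:monotone}
[G]_{q_1,m}\lesssim[G]_{q_2,m}\qquad(q_1\le q_2).
\end{equation}
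For $\sigma>0$ we put
\[
\bar\sigma:=\min\{\sigma,1\},\qquad D:=\cosh\sigma-1\asymp\bar\sigma^2e^\sigma,\qquad y(d):=\frac{\cosh\sigma-\cosh d}{D}\le1,
\]
and
\[
\cT[h]G(X):=\int_{\HH^n}h\bigl(y(d)\bigr)G(X')\dd X'.
\]

We need one fact from spherical analysis \cite{Helgason,Koornwinder}. If $K\in C_c^\infty([1,\infty))$, the operator with kernel $K(\cosh d)$ is a spectral multiplier on $L^2(\HH^n)$. Its symbol is the Euclidean Fourier transform of the Abel transform of $K$. In particular, its norm is at most
\begin{equation}\label{eq:spherical}
\int_\R\Bigl|\int_{\R^{n-1}}K\bigl(\cosh r+\tfrac12|x'|^2\bigr)\dd x'\Bigr|\dd r .
\end{equation}

The next lemma is the main linear estimate of the paper.

\begin{lemma}[Estimate between annuli]\label{lem:annuli}
Let $h=\chi_+^0$, or $h=\chi_+^{j-\rho}$ with an integer $0\le j<\rho$. If $G$ is supported in $\cA_{m'}$, then, uniformly in $m$, $m'$ and $\sigma$,
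\begin{equation}\label{eq:annuli}
[\cT[h]G]_{q,m}\lesssim D^\rho\,\bar\sigma^{1-n\theta}e^{\rho\theta(m+m'-\sigma)}[G]_{q/p,m'} .
\end{equation}
\end{lemma}

\begin{proof}
If $n=1$, then $h=\chi_+^0$. The claim holds because an interval of length $2\sigma$ meets $\cA_{m'}$ in a set of measure at most $2\bar\sigma$. From now on $n\ge2$.

\smallskip
\emph{Step 1: the $L^\infty$ bound.} Fix $X\in\cA_m$ and use polar coordinates about $X$. Let $\vartheta$ be the angle at $X$ between the geodesics to the origin and to $X'$. The hyperbolic law of cosines reads
\[
\cosh r(X')=\sin^2\tfrac\vartheta2\,\cosh(r(X)+d)+\cos^2\tfrac\vartheta2\,\cosh(r(X)-d).
\]
Thus $X'\in\cA_{m'}$ forces $\vartheta^2\lesssim e^{m'-m-d}$. For given $d$, these directions form a set of measure $O(e^{\rho(m'-m-d)})$. Hence
\[
[\cT[h]G]_{\infty,m}\lesssim[G]_{\infty,m'}\int_0^\sigma|h(y(d))|\,e^{-\rho d}(\sinh d)^{2\rho}\dd d .
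\]
We have $\int_0^\sigma e^{-\rho d}(\sinh d)^{2\rho}\dd d\lesssim D^\rho\bar\sigma$. Where $0\le y\le\frac12$, we have $D/2\le\cosh d-1\le D$, so that $e^d\asymp e^\sigma$ and $\sinh d\asymp\bar\sigma e^\sigma$. Therefore
\begin{equation}\label{eq:jacobian}
e^{-\rho d}(\sinh d)^{2\rho}\asymp D^\rho,\qquad|y'(d)|\asymp1/\bar\sigma\qquad\text{where }0\le y\le\tfrac12 .
\end{equation}
For any measure $h$ supported in $[0,\infty)$ that is a bounded function on $[\frac12,1]$, it follows that
\begin{equation}\label{eq:inf}
[\cT[h]G]_{\infty,m}\lesssim\|h\|_*D^\rho\bar\sigma\,[G]_{\infty,m'},\qquad\|h\|_*:=|h|\bigl([0,\tfrac12]\bigr)+\sup_{[1/2,1]}|h| .
\end{equation}
This proves the lemma for $n=2,3$, where $q=\infty$, $\theta=0$, and $h$ is $\chi_+^0$, $\chi_+^{-1/2}$ or the Dirac mass. From now on $n\ge4$, and by density we take $G$ smooth.

\smallskip
\emph{Step 2: bounded kernels.} If $h$ is bounded, then directly from the definitions
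\begin{equation}\label{eq:oneinf}
[\cT[h]G]_{\infty,m}\le\|h\|_\infty e^{\rho(m+m')}[G]_{1,m'} .
\end{equation}
The kernel is symmetric, and $[\cdot]_{\infty,m}$ is the dual norm of $[\cdot]_{1,m}$. So \eqref{eq:inf} also holds with $1$ in place of $\infty$, and by interpolation with $2$ in place of $\infty$.

The point $(p/q,1/q)$ is the convex combination of $(1,0)$, $(\frac12,\frac12)$ and $(0,0)$ with weights $\theta$, $2/q$ and $1-(p+1)/q$. These weights are positive by \eqref{eq:q}. The Riesz--Thorin theorem now gives \eqref{eq:annuli} for $h=\chi_+^0$, because
\begin{equation}\label{eq:interp}
e^{\rho\theta(m+m')}(D^\rho\bar\sigma)^{1-\theta}\asymp D^\rho\bar\sigma^{1-n\theta}e^{\rho\theta(m+m'-\sigma)} .
\end{equation}

\smallskip
\emph{Step 3: singular kernels.} A dyadic partition of unity gives $h_0\in C_c^\infty((\frac12,2))$ such that $\chi_+^j(y)=\sum_\lambda\lambda^{-j}h_0(\lambda y)$ in a neighborhood of $(-\infty,1]$, where $\lambda$ runs over $1,2,4,\dots$. The function $H:=I^{-\rho}h_0$ is smooth, is supported in $[\frac12,\infty)$, and satisfies $|H(y)|\lesssim(1+|y|)^{-\rho-1}$. Put $H_\lambda(y):=H(\lambda y)$. On the same neighborhood,
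\begin{equation}\label{eq:dyadic}
\chi_+^{j-\rho}=\sum_\lambda\lambda^{\rho-j}H_\lambda ,
\end{equation}
with convergence in distributions and uniformly away from $y=0$. We have $\|H_\lambda\|_\infty\lesssim1$ and $\|H_\lambda\|_*\lesssim\lambda^{-1}$. We claim that
\begin{equation}\label{eq:two}
[\cT[H_\lambda]G]_{2,m}\lesssim\lambda^{-\rho-1}D^\rho\bar\sigma\,[G]_{2,m'} .
\end{equation}
For $\lambda\le2$ this follows from Step~2. For $\lambda\ge4$ we apply \eqref{eq:spherical} to $K(\cosh d)=H_\lambda(y(d))$. By \eqref{eq:abel}, the inner integral equals $(2\pi D/\lambda)^\rho h_0(\lambda y(|r|))$. It is supported where $0\le y\le2/\lambda\le\frac12$. By \eqref{eq:jacobian}, this set of $r$ has measure $O(\bar\sigma/\lambda)$, and \eqref{eq:two} follows.

Interpolate \eqref{eq:oneinf}, \eqref{eq:two} and \eqref{eq:inf} as in Step~2. This gives \eqref{eq:annuli} for $H_\lambda$, with the additional factor $\lambda^{-(1-\theta)-2\rho/q}$. Since $q<\bar q$,
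\[
\rho-(1-\theta)-\frac{2\rho}q=\frac{n-3}2-\frac{n-p}q<0 .
\]
So the bounds for the terms of \eqref{eq:dyadic} are summable, and the proof is complete.
\end{proof}

For $F\in L^{q/p}_{\rm loc}$ supported in $\Omega$, let $\cE F(t):=\int_{t_0}^tE(t,t')*F(t')\dd t'$. This is the solution of $Pv=F$ with zero data, and it is supported in $\Omega$. Functions on $\Omega$ are extended by zero, and $F(s)$ denotes the restriction to the hyperboloid with parameter $s$. Set
\[
\Theta(\varsigma):=e^{\rho\theta\varsigma}\quad(\varsigma\ge0),\qquad\Theta(\varsigma):=e^{b'\varsigma}\quad(\varsigma<0).
\]

\begin{proposition}[Estimate for the propagator]\label{prop:linear}
Let $G:=e^{(\rho+2)s}F$. For every $m$ and almost every $s\ge m$,
\begin{equation}\label{eq:linear}
[e^{\rho s}\cE F(s)]_{q,m}\lesssim\sum_{m'\ge0}\int\bar\sigma^{1-n\theta}\,\Theta(m+m'-\sigma)\,[G(s')]_{q/p,m'}\dd s',
\end{equation}
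where $\sigma=s-s'$ and the integral is over those $s'\in[m',s)$ with $|m-m'|\le\sigma+1$.
\end{proposition}

\begin{proof}
Put $\bar t:=e^{-s}t$ and $\bar t':=e^{-s'}t'$. At points of $\Omega$ with $X\in\cA_m$ and $X'\in\cA_{m'}$, we have $\bar t\asymp e^m$ and $\bar t'\asymp e^{m'}$. By \eqref{eq:E} and \eqref{eq:interval}, on $\Omega$,
\begin{equation}\label{eq:rep}
e^{\rho s}\cE F(s)=\int_0^s\mathcal S(s,s')G(s')\dd s',
\end{equation}
where the operator $\mathcal S(s,s')$ on $\HH^n$ has the kernel
\[
\tfrac12(4\pi\bar t\bar t')^{-\rho}\,\cR(z),\qquad z=\frac{D\,y(d)}{2\bar t\bar t'} .
\]
For $n\le3$ the kernel is a measure, and \eqref{eq:rep} is a change of variables. For $n\ge4$, first let $F$ be smooth with compact support in the interior of $\Omega$. If $\cR$ is replaced by $\chi_+^\mu$, the iterated integrals in the two coordinate systems are analytic for $\re\mu>-\rho-1$, and they agree for $\re\mu>0$. By \eqref{eq:hadamard}, this gives \eqref{eq:rep} for such $F$. The general case follows by density from the bound \eqref{eq:S} below, in which $\bar\sigma^{1-n\theta}$ is locally integrable by \eqref{eq:q}.

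The kernel vanishes unless $d\le\sigma$, which forces $|m-m'|\le\sigma+1$. It remains to show that, for $G$ supported in $\cA_{m'}$,
\begin{equation}\label{eq:S}
[\mathcal S(s,s')G]_{q,m}\lesssim\bar\sigma^{1-n\theta}\Theta(m+m'-\sigma)[G]_{q/p,m'} .
\end{equation}

Suppose first that $\sigma\le m+m'+3$. Then $D\lesssim\bar t\bar t'$, so $z$ is bounded above. By \eqref{eq:hadamard} and homogeneity, the kernel is a linear combination of the terms
\[
D^{-\rho}\Bigl(\frac D{e^{m+m'}}\Bigr)^{j}\Bigl(\frac{e^m}{\bar t}\Bigr)^j\Bigl(\frac{e^{m'}}{\bar t'}\Bigr)^j\chi_+^{j-\rho}(y),\qquad0\le j<\rho,
\]
plus a function bounded in modulus by $CD^{-\rho}\chi_+^0(y)$. The three factors in parentheses are bounded. They are, respectively, a constant, a function of $X$, and a function of $X'$. Thus \eqref{eq:S} follows from Lemma~\ref{lem:annuli}.

Suppose next that $\sigma>m+m'+3$. Then $d\le m+m'+2<\sigma-1$, so $z\asymp e^{\sigma-m-m'}$. By Lemma~\ref{lem:E}, the kernel is $O\bigl(e^{-\rho(m+m')}e^{b'(m+m'-\sigma)}\bigr)$. Hence $[\mathcal S(s,s')G]_{\infty,m}\lesssim\Theta(m+m'-\sigma)[G]_{1,m'}$, and \eqref{eq:S} follows from \eqref{eq:monotone}.
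\end{proof}

\section{A weighted nonlinear estimate}\label{sec:nonlinear}

We now sum over the annuli. The relevant variable is $\xi:=s-m\ge0$, which differs from $\log U$ by at most one. Let $a\in\R$ satisfy
\[
a\le k-1,\qquad a<b',\qquad\text{and put}\quad a_*:=k+a(p-1)-2 .
\]
Let $N$ be a positive continuous function on $[0,\infty)$ with $N(\xi')\le C_0N(\xi)$ whenever $|\xi-\xi'|\le3$. For $T\in(t_0,\infty]$, let $\mathcal X$ be the Banach space of real measurable functions on $\Omega_T$, extended by zero, for which
\[
\|v\|:=\sup_{m\ge0}\ \operatorname*{ess\,sup}_{s\ge m}\ \frac{e^{a(s-m)}}{N(s-m)}\,[e^{\rho s}v(s)]_{q,m}<\infty .
\]
When we take this norm of a function on $\Omega$, we first restrict the function to $\Omega_T$. Only the values $\xi\le\xi_T:=\log(T+R+1)$ occur, because $e^s\le\tilde t$.

\begin{lemma}[Nonlinear estimate]\label{lem:nonlinear}
Let
\[
\mathcal I:=\sup_{0\le\xi<\xi_T}\frac1{N(\xi)}\int_0^{\xi+1}e^{-a_*\xi'}N(\xi')^p\dd\xi' .
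\]
Then, for $v,\bar v\in\mathcal X$,
\[
\|\cE(F(v)-F(\bar v))\|\le C\,\mathcal I\,(\|v\|+\|\bar v\|)^{p-1}\|v-\bar v\| ,
\]
where $C$ depends on $N$ only through $C_0$.
\end{lemma}

\begin{proof}
Put $Z:=(\|v\|+\|\bar v\|)^{p-1}\|v-\bar v\|$ and $G:=e^{(\rho+2)s}(F(v)-F(\bar v))$. H\"older's inequality gives
\[
\bigl[|G_1|^{p-1}G_2\bigr]_{q/p,m}\le e^{-\rho(p-1)m}[G_1]_{q,m}^{p-1}[G_2]_{q,m}.
\]
Also, $t\asymp e^{s+m}$ on $\Omega$ when $X\in\cA_m$. With $\xi':=s'-m'$, we obtain
\begin{equation}\label{eq:G}
\begin{aligned}
[G(s')]_{q/p,m'}&\lesssim Z\,e^{(2-k)s'-km'}e^{-ap\xi'}N(\xi')^p\\
&=Z\,e^{-2(k-1)m'}e^{-(a+a_*)\xi'}N(\xi')^p .
\end{aligned}
\end{equation}
We insert this in \eqref{eq:linear}. In the domain of integration, $0\le\xi'\le\xi+1$. Moreover $m+m'-\sigma=\varsigma_0+2m'$, where $\varsigma_0:=\xi'-\xi\le1$. We claim that
\begin{equation}\label{eq:sum}
\sum_{m'\ge0}\Theta(\varsigma_0+2m')\,e^{-2(k-1)m'}\lesssim e^{a\varsigma_0}\qquad(\varsigma_0\le1).
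\end{equation}
Write $\varsigma=\varsigma_0+2m'$. A term with $\varsigma\ge0$ equals $e^{(k-1)\varsigma_0}e^{-(k-1-\rho\theta)\varsigma}$. By \eqref{eq:q}, these terms add up to $O(e^{(k-1)\varsigma_0})$, which is $O(e^{a\varsigma_0})$ because $a\le k-1$. A term with $\varsigma<0$ is at most $e^{b'\varsigma-2am'}=e^{a\varsigma_0}e^{(b'-a)\varsigma}$. These terms add up to $O(e^{a\varsigma_0})$ because $a<b'$. This proves \eqref{eq:sum}.

Now use $\bar\sigma^{1-n\theta}\le1+\sigma^{1-n\theta}\mathbf 1_{\{\sigma<1\}}$. For the first summand, we integrate in $\xi'$ instead of $s'$ and apply \eqref{eq:sum}. Its contribution to \eqref{eq:linear} is at most
\begin{equation}\label{eq:volterra}
CZe^{-a\xi}\int_0^{\xi+1}e^{-a_*\xi'}N(\xi')^p\dd\xi' .
\end{equation}
For the second summand, $|m-m'|\le1$ and $|\xi-\xi'|\le2$. Each term of \eqref{eq:sum} is then bounded, and $\sigma^{1-n\theta}$ is integrable on $(0,1)$. So this contribution is at most $CZe^{-(a+a_*)\xi}N(\xi)^p$, which is also bounded by \eqref{eq:volterra}.
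\end{proof}

\begin{proposition}[Existence criterion]\label{prop:existence}
Let $f,g\in C_c^\infty$, and suppose that $N(\xi)\ge\eps e^{-(b'-a)\xi}$. There are constants $c_1,C_2>0$, depending on $N$ only through $C_0$, with the following property. If $\mathcal I\le c_1$, then \eqref{eq:reduced} has a regular solution on $[t_0,T)$ with $\|v\|\le2C_2$.
\end{proposition}

\begin{proof}
Let $v_{\rm lin}$ be the smooth solution of $Pv_{\rm lin}=0$ with data $(v_0,v_1)$. It is supported in $\Omega$. The function $\zeta_{2t_0}v_{\rm lin}$ is bounded and has compact support. The rest of $v_{\rm lin}$ equals $\cE F_0$, where $F_0=-P(\zeta_{2t_0}v_{\rm lin})$ is also bounded with compact support. In \eqref{eq:linear} for $F_0$, both $s'$ and $m'$ are bounded, so $m+m'-\sigma=-\xi+O(1)$. Hence
\[
[e^{\rho s}v_{\rm lin}(s)]_{q,m}\lesssim e^{-b'\xi},
\]
and therefore $\|\eps v_{\rm lin}\|\le C_2$ for some $C_2$. If $c_1$ is small, Lemma~\ref{lem:nonlinear} shows that $v\mapsto\eps v_{\rm lin}+\cE F(v)$ is a contraction on the closed ball of radius $2C_2$ in $\mathcal X$. Its fixed point is a weak solution on $[t_0,T)$. It lies in $L^q$ on bounded sets and $q\ge q_0$, so it is regular.
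\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $v$ be a weak solution on $[t_0,T)$. By Lemma~\ref{lem:separated}, choose $\psi>0$ with $\cW(\psi)>0$. Both terms on the left of \eqref{eq:Qlower} are then nonnegative, so $Q(S)\gtrsim\eps^p$ for $e^{\tau_0}\le S<T$. Proposition~\ref{prop:ODE} gives $\log T\lesssim1+\eps^{-p(p-1)}$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By \eqref{eq:k}, the condition $\gamma_\alpha>0$ is equivalent to $\frac{2-k}{p-1}<k-1$. The second hypothesis says that $\frac{2-k}{p-1}<b$. We can therefore choose
\[
\frac{2-k}{p-1}<a<\min\{k-1,b\},\qquad a<b'<b ,
\]
and then $a_*>0$. With $N\equiv\eps$ and $T=\infty$, we have $\mathcal I\le\eps^{p-1}/a_*$. Proposition~\ref{prop:existence} applies when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
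\emph{Lower bound.} Here $k=1+1/p$. We take $a=1/p$ and $1/p<b'<b$, so that $a_*=0$. For a constant $K\ge1$ let
\[
N(\xi):=\eps e^{-(b'-a)\xi}+K\eps^p .
\]
The two terms correspond to the linear solution and to its first nonlinear correction. We may take $C_0=e^{3(b'-a)}$, independently of $K$ and $\eps$. Since $N\ge K\eps^p$ and $\int_0^{\xi+1}N^p\lesssim\eps^p+K^p\eps^{p^2}(\xi+1)$, we have
\[
\mathcal I\le C_3\bigl(K^{-1}+K^{p-1}\eps^{p(p-1)}(1+\xi_T)\bigr),
\]
with $C_3$ independent of $K$. Fix $K\ge2C_3/c_1$. Then $\mathcal I\le c_1$ as long as $1+\xi_T\le K^{-p}\eps^{-p(p-1)}$. For small $\eps$, Proposition~\ref{prop:existence} thus gives a regular solution $v_\eps$ on $[t_0,T_1)$, where
\[
T_1:=\exp\bigl(\tfrac12K^{-p}\eps^{-p(p-1)}\bigr).
\]

We record one more bound for this solution. Put $G:=e^{(\rho+2)s}F(v_\eps)$. By \eqref{eq:monotone}, by \eqref{eq:G} with $\bar v=0$, and since $N\lesssim\eps$,
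\begin{equation}\label{eq:small}
\iint_{\Omega_{T_1}}t^{-\rho}F(v_\eps)\asymp\sum_{m\ge0}\int[G(s)]_{1,m}\dd s
\lesssim\eps^p\sum_{m\ge0}e^{-2m/p}\int_0^\infty e^{-\xi/p}\dd\xi\lesssim\eps^p .
\end{equation}

\smallskip
\emph{Upper bound.} Let $v$ be a regular solution on $[t_0,T)$ with
\[
6\tau_0\le\log T\le\eps^{-p^2}.
\]
We shall show that $\log T\le C\eps^{-p(p-1)}$ for small $\eps$. This suffices: the bound is smaller than $\eps^{-p^2}$ for small $\eps$, and a longer solution could be restricted to $\log T=\eps^{-p^2}$.

By Lemma~\ref{lem:unique}, $v=v_\eps$ for $t<\min\{T,T_1\}$. Let $e^{\tau_0}\le S\le T^{1/3}$, so that $\log(2S)<\frac12\log T$. We have $\zeta_{S'}(t)=1$ for $\frac43t\le S'\le2t$, and $T_1\ge e^{\tau_0}$ for small $\eps$. So \eqref{eq:weights}, Fubini's theorem and \eqref{eq:Jupper} give
\[
\iint_{T_1\le t\le S}t^{-\rho}F(v)\lesssim T_1^{-1/p}\iint_{T_1\le t\le S}t^{\rho p-n}|v|^p
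\lesssim T_1^{-1/p}J(\log2S)\lesssim T_1^{-1/p}\eps^{-p^2}\lesssim\eps^p .
\]
By Lemma~\ref{lem:separated}, choose $\psi$, independent of $\eps$, with $\cW(\psi)>0$. Since $|\psi|\lesssim t^{-\rho}$ on $\Omega$, the last estimate and \eqref{eq:small} yield $\iint F(v)|\psi|\zeta_S\lesssim\eps^p$. Now \eqref{eq:Qlower} shows that, for small $\eps$,
\[
Q(S)^{1/p}\gtrsim\eps\cW(\psi)-C\eps^p\gtrsim\eps\qquad(e^{\tau_0}\le S\le T^{1/3}).
\]
Proposition~\ref{prop:ODE} with $\tau=\frac13\log T$ gives $\log T\le C\eps^{-p(p-1)}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DAbbicco} M. D'Abbicco, \emph{Small data solutions for the Euler--Poisson--Darboux equation with a power nonlinearity}, J. Differential Equations \textbf{286} (2021), 531--556.

\bibitem{DLR} M. D'Abbicco, S. Lucente, and M. Reissig, \emph{A shift in the Strauss exponent for semilinear wave equations with a not effective damping}, J. Differential Equations \textbf{259} (2015), 5040--5073.

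\bibitem{DP} M. D'Abbicco and A. Palmieri, \emph{A note on $L^p$--$L^q$ estimates for semilinear critical dissipative Klein--Gordon equations}, J. Dynam. Differential Equations \textbf{33} (2021), 63--74.

\bibitem{GLS} V. Georgiev, H. Lindblad, and C. D. Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. \textbf{119} (1997), 1291--1319.

\bibitem{HLY} D. He, Q. Li, and H. Yin, \emph{Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, II}, arXiv:2503.19438.

\bibitem{HSZ} D. He, Y. Sun, and K. Zhang, \emph{Global existence for small amplitude semilinear wave equations with time-dependent scale-invariant damping}, arXiv:2501.01670.

\bibitem{HWY} D. He, I. Witt, and H. Yin, \emph{On the global solution problem for semilinear generalized Tricomi equations, I}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 21.

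\bibitem{Helgason} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{IS} M. Ikeda and M. Sobajima, \emph{Life-span of solutions to semilinear wave equation with time-dependent critical damping for specially localized initial data}, Math. Ann. \textbf{372} (2018), 1017--1040.

\bibitem{ISW} M. Ikeda, M. Sobajima, and K. Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations \textbf{267} (2019), 5165--5201.

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{Koornwinder} T. H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in Special Functions: Group Theoretical Aspects and Applications, Reidel, 1984, 1--85.

\bibitem{LPT} N.-A. Lai, A. Palmieri, and H. Takamura, \emph{A blow-up result for the semilinear Euler--Poisson--Darboux--Tricomi equation with critical power nonlinearity}, J. Math. Anal. Appl. \textbf{553} (2026), Paper No. 129835.

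\bibitem{LWY} Q. Li, D. Wang, and H. Yin, \emph{Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, I}, arXiv:2503.18677.

\bibitem{LXY} Q. Li, Q. Xin, and H. Yin, \emph{Global small data radial symmetric solutions of 3D semilinear Euler--Poisson--Darboux equations}, arXiv:2608.29258.

\bibitem{LY} Q. Li and H. Yin, \emph{Global existence of small data solutions to 3-D semilinear Euler--Poisson--Darboux equations}, arXiv:2607.04575; Part II, arXiv:2611.33968.

\bibitem{LG} Y. Li and F. Guo, \emph{Global existence for the semilinear regular Euler--Poisson--Darboux--Tricomi equation, II}, arXiv:2610.29623.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{Long-time existence for small amplitude semilinear wave equations}, Amer. J. Math. \textbf{118} (1996), 1047--1135.

\bibitem{MNS1} D. Marcon, W. Nunes do Nascimento, and M. C. Santos, \emph{Blow-up for a semilinear Tricomi-type equation with scale-invariant mass in the oscillatory regime}, Math. Ann. \textbf{396} (2026); arXiv:2605.21769.

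\bibitem{MNS2} D. Marcon, W. Nunes do Nascimento, and M. C. Santos, \emph{Blow-up for a semilinear Tricomi equation in the oscillatory regime at the critical Strauss-type exponent}, arXiv:2609.28389.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PalmieriRep} A. Palmieri, \emph{Integral representation formulae for the solution of a wave equation with time-dependent damping and mass in the scale-invariant case}, Math. Methods Appl. Sci. \textbf{44} (2021).

\bibitem{Palmieri} A. Palmieri, \emph{On the critical exponent for the semilinear Euler--Poisson--Darboux--Tricomi equation with power nonlinearity}, J. Differential Equations \textbf{437} (2025), Paper No. 113309.

\bibitem{Peral} J. C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. \textbf{36} (1980), 114--145.

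\bibitem{Str70} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. \textbf{148} (1970), 461--471.

\bibitem{Str77} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{TW} H. Takamura and K. Wakasa, \emph{The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions}, J. Differential Equations \textbf{251} (2011), 1157--1171.

\bibitem{Tataru} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. \textbf{353} (2001), 795--807.

\bibitem{WY} K. Wakasa and B. Yordanov, \emph{Blow-up of solutions to critical semilinear wave equations with variable coefficients}, J. Differential Equations \textbf{266} (2019), 5360--5376.

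\bibitem{YG} K. Yagdjian and A. Galstian, \emph{Fundamental solutions for the Klein--Gordon equation in de Sitter spacetime}, Comm. Math. Phys. \textbf{285} (2009), 293--344.

\bibitem{YZ} B. T. Yordanov and Q. S. Zhang, \emph{Finite time blow up for critical wave equations in high dimensions}, J. Funct. Anal. \textbf{231} (2006), 361--374.

\bibitem{ZH} Y. Zhou and W. Han, \emph{Life-span of solutions to critical semilinear wave equations}, Comm. Partial Differential Equations \textbf{39} (2014), 439--451.

\end{thebibliography}

\end{document}
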